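\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbf P}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title{Quasilinear elliptic equations with a product source term\\
and measure data: a short proof of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bidaut-V\'eron, Nguyen and V\'eron proved that
$-\dv A(x,\nabla u)=|u|^{q_1-1}u|\nabla u|^{q_2}+\mu$ is solvable when
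$|\mu|$ is bounded by a small multiple of a Riesz or Bessel capacity. We give a
short proof of this result, in the whole space and in bounded domains. It rests
on an elementary pointwise bound for the product of two potentials, which
replaces the good-$\lambda$ inequality of the original argument. The same proof
enlarges the range $q_2<\frac{N(p-1)}{N-1}$ to $q_2<p$.
\end{abstract}

\noindent{\small Key words: measure data; products of potentials; fractional
maximal functions; capacities; renormalized solutions.}\smallskip

\noindent{\small 2020 Mathematics Subject Classification: 31C15, 35J62, 35J92, 35R06.}

\tableofcontents

\section{Introduction and main results}

This note concerns the equation
\begin{equation}\label{eq}
-\dv A(x,\nabla u)=|u|^{q_1-1}u\,|\nabla u|^{q_2}+\mu\qquad\text{in }\Omega,
\end{equation}
where $\mu$ is a signed Radon measure. Either $\Omega=\R^N$, or $\Omega$ is a
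bounded domain of class $C^{1,\beta_0}$, $0<\beta_0<1$, and then $u=0$ on
$\partial\Omega$. The assumptions on the operator are those of \cite{BNV}:
$\frac{3N-2}{2N-1}<p<N$, and $A$ is a Carath\'eodory field with
\begin{equation}\label{A}
\begin{aligned}
&|A(x,\xi)|+|\xi||\nabla_\xi A(x,\xi)|\le\Lambda_1|\xi|^{p-1},\\
&\langle A(x,\xi)-A(x,\eta),\xi-\eta\rangle
 \ge\Lambda_2(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\\
&|A(x,\xi)-A(y,\xi)|\le\Lambda_1|x-y|^{\alpha_0}|\xi|^{p-1},\\
&A(x,\lambda\xi)=|\lambda|^{p-2}\lambda A(x,\xi)\qquad(\lambda\in\R),
\end{aligned}
\end{equation}
for some $\Lambda_1\ge\Lambda_2>0$ and $\alpha_0\in(0,1)$. On the exponents we
assume
\begin{equation}\label{q}
q_1>0,\qquad 0<q_2<p,\qquad q_1+q_2>p-1,
\end{equation}
and we put
\[
\gamma=\frac{pq_1+q_2}{q_1+q_2},\qquad s=\frac{q_1+q_2}{p-1},\qquad
s'=\frac s{s-1}=\frac{q_1+q_2}{q_1+q_2-p+1}.
\]

Capacitary criteria for solvability were found by Phuc and Verbitsky \cite{PV}
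for the source $u^{q_1}$, and by Phuc \cite{Ph} for the source
$|\nabla u|^{q_2}$. The product was treated by Bidaut-V\'eron, Nguyen and
V\'eron \cite{BNV}. Its specific difficulty is that $u$ and $\nabla u$ are
controlled by potentials of orders $p$ and $1$, whereas the hypothesis on $\mu$
involves only the intermediate order $\gamma$.

For a measure $\nu\ge0$, the Riesz and Wolff potentials are
\[
\mathbf I_\alpha[\nu](x)=\int_0^\infty\frac{\nu(B_r(x))}{r^{N-\alpha}}\frac{dr}r,
\qquad
\mathbf W_{\alpha,p}[\nu](x)=\int_0^\infty
\Big(\frac{\nu(B_r(x))}{r^{N-\alpha p}}\Big)^{\frac1{p-1}}\frac{dr}r .
\]
A function $f$ is identified with $f\,dx$, and data on a domain are extended by
zero. If $J$ is the kernel $|x|^{\gamma-N}/(N-\gamma)$ of $\mathbf I_\gamma$ or
the Bessel kernel $\mathbf G_\gamma$, then
\[
\Capa_{J,s'}(K)=\inf\big\{\|f\|_{L^{s'}(\R^N)}^{s'}:\ f\ge0,\ J*f\ge1
\text{ on }K\big\}.
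\]
The notions of solution are recalled in Section \ref{s3}.

\begin{theorem}\label{main1}
Let $\Omega=\R^N$ and $A=A(\xi)$, and assume \eqref{A} and \eqref{q}. There are
$\kappa,C_0>0$, depending only on $N,p,q_1,q_2,\Lambda_1,\Lambda_2$, with the
following property. If
\begin{equation}\label{capI}
|\mu|(K)\le\kappa\Capa_{\mathbf I_\gamma,s'}(K)\qquad
\text{for every compact }K\subset\R^N,
\end{equation}
then \eqref{eq} has a distributional solution such that, almost everywhere,
\begin{equation}\label{bounds}
\begin{aligned}
|u|&\le C_0\mathbf W_{1,p}[|\mu|],&
|\nabla u|&\le C_0\mathbf W_{\frac1p,p}[|\mu|]&&\text{if }p>2,\\
|u|&\le C_0(\mathbf I_p[|\mu|])^{\frac1{p-1}},\quad&
|\nabla u|&\le C_0(\mathbf I_1[|\mu|])^{\frac1{p-1}}\quad&&\text{if }p\le2 .
\end{aligned}
\end{equation}
This solution is nonnegative when $\mu\ge0$.
\end{theorem}

\begin{theorem}\label{main2}
Let $\Omega$ be a bounded $C^{1,\beta_0}$ domain, let $d>0$, and assume
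\eqref{A} and \eqref{q}. There are $\kappa,C_0>0$, depending only on
$N,p,q_1,q_2,\Lambda_1,\Lambda_2,\alpha_0,\Omega,d$, with the following
property. If $\dist(\supp\mu,\partial\Omega)\ge d$ and
\begin{equation}\label{capG}
|\mu|(K)\le\kappa\Capa_{\mathbf G_\gamma,s'}(K)\qquad
\text{for every compact }K\subset\R^N,
\end{equation}
then the Dirichlet problem for \eqref{eq} has a renormalized solution satisfying
\eqref{bounds}. This solution is nonnegative when $\mu\ge0$.
\end{theorem}

For $q_2<\frac{N(p-1)}{N-1}$ these are Theorems 1.1 and 1.2 of \cite{BNV}. Since
$p<N$, that bound on $q_2$ is smaller than $p$. The role of the value $p$ is
explained in Remark \ref{sharp}.

To treat all $p$ at once we set $\tau=\min\{1,\frac1{p-1}\}$ and
\[
\PP_\alpha[\nu](x)=\bigg(\int_0^\infty
\Big(\frac{\nu(B_r(x))}{r^{N-\alpha}}\Big)^\tau\frac{dr}r\bigg)^{1/\tau},
\qquad\alpha\in\{1,p\}.
\]
With $\omega=|\mu|$, both lines of \eqref{bounds} say that
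$|u|^{p-1}\le C\PP_p[\omega]$ and $|\nabla u|^{p-1}\le C\PP_1[\omega]$. The
source term is then bounded by a multiple of
\[
H=\chi_\Omega\,\PP_p[\omega]^{\frac{q_1}{p-1}}\,\PP_1[\omega]^{\frac{q_2}{p-1}} .
\]
Fix $0\le\varphi\in C_c^\infty(B_1(0))$ with $\int\varphi=1$, and let
$\varphi_n(x)=n^N\varphi(nx)$. Both theorems follow from one estimate.

\begin{theorem}\label{main3}
Let $1<p<N$ and assume \eqref{q}. Let $\omega\ge0$ be a Radon measure on $\R^N$
concentrated on $\Omega$. Suppose that, for some $\kappa>0$, it satisfies
\eqref{capI} if $\Omega=\R^N$, and \eqref{capG} if $\Omega$ is bounded. Then $H$,
$\chi_\Omega\PP_1[\omega]$ and $\chi_\Omega\PP_p[\omega]$ belong to
$L^1_{\rm loc}(\R^N)$, and
\begin{equation}\label{key}
\PP_\alpha\big[\kappa^{1-s}H+\varphi_n*\omega\big]\le C\,\PP_\alpha[\omega]
\qquad\text{in }\R^N,\quad\alpha\in\{1,p\},
\end{equation}
where $C$ is independent of $\omega$, $\kappa$ and $n$.
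\end{theorem}

In \cite{BNV} the estimate of the potentials of $H$ is reached in two stages. A
good-$\lambda$ inequality for a product of two potentials gives an integral
estimate (Lemma 2.6 and Theorem 2.5 there). The iterated potential is then split
into four terms, three of which are handled by integration by parts (Theorems
2.10 and 2.12). The good-$\lambda$ inequality is used again to obtain
equi-integrability (Lemma 2.11).

Here we choose, at each point $x$, a single radius $t$ at which a fractional
maximal function of order greater than $p$ is nearly attained. Then $H(x)$ is
bounded by a power of $\omega(B_t(x))$ times a \emph{linear} potential of
$\chi_{B_t(x)}\omega$, suitably scaled (Lemma \ref{point}). This bound can be
integrated by Fubini's theorem. The proof of Theorem \ref{main3} is
self-contained, and it uses no covering lemma, maximal theorem, weighted
inequality or Wolff inequality. For existence we truncate the source term at the
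height $\kappa^{1-s}H$ and pass to the limit once, by dominated convergence. The
substantial results that we quote all concern the equation without source term,
and results of the same kind are quoted in \cite{BNV}.

Several ingredients are borrowed. Bounding a potential by two maximal functions
is the method of Hedberg \cite{He} and Welland \cite{We}; what we add is the
choice of the two orders and the localization to one ball. Lemma \ref{energy} is
classical, see \cite[Section 7.2]{AH} and \cite{MV}. The reduction to an iterated
potential inequality and the separation of small and large radii follow
\cite{PV,BNV}. In their work on $k$-Hessian equations with a pure gradient
source, Ma and Wang \cite{MW} also bound the potential of a mollified measure
pointwise by that of the measure, and they also use a single limit.

\section{Estimates on potentials}\label{s2}

In this section $\omega\ne0$ is as in Theorem \ref{main3}, and
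$m_t(x)=t^{-N}\omega(B_t(x))$. Throughout the paper, constants $C$ are
independent of $\omega$, $\kappa$ and $n$. Since $\gamma s-p(s-1)=p-q_2>0$, the
numbers
\[
\ep=\tfrac12\min\{1,p-q_2\},\qquad\delta=\frac{\gamma s-\ep}{s-1},\qquad
\theta=\frac{\gamma s}{s-1}
\]
satisfy
\begin{equation}\label{exps}
0<\ep<1<p<\delta<\theta,\qquad \ep+(s-1)\delta=\gamma s=\frac{pq_1+q_2}{p-1}.
\end{equation}

If $\Omega=\R^N$, let $J$ be the Riesz kernel of order $\gamma$ and
$\D=\{2^j:j\in\mathbb Z\}$. If $\Omega$ is bounded, let $J=\mathbf G_\gamma$,
$R=\diam\Omega$ and $\D=\{2^{-j}R:j=0,1,\dots\}$. In both cases
\begin{equation}\label{dyadic}
\sum_{t\in\D}t^{\gamma-N}\chi_{B_{2t}(0)}\le CJ,\qquad\quad
\PP_\alpha[\omega](x)^\tau\le C\sum_{t\in\D}\big(t^\alpha m_t(x)\big)^\tau
\quad(x\in\Omega).
\end{equation}
In the bounded case the first inequality holds because
$\mathbf G_\gamma(x)\ge c|x|^{\gamma-N}$ for $|x|<2R$. The second holds because
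$\omega(B_r(x))=\omega(B_R(x))$ for $r\ge R$, and $\alpha<N$.

The capacity condition enters only through the next lemma.

\begin{lemma}\label{energy}
For every ball $B$,
\begin{equation}\label{E}
\sum_{t\in\D}\int_{\R^N}\big(t^{\gamma-N}\omega(B\cap B_{2t}(z))\big)^s\,dz
\le C\kappa^{s-1}\omega(B).
\end{equation}
In particular,
\begin{equation}\label{growth}
m_t(x)\le C\kappa\,t^{-\theta}\qquad(x\in\R^N,\ t\in\D).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$ with $\|f\|_{L^{s'}}=1$. Compact subsets of $\{J*f>\lambda\}$ have
capacity at most $\lambda^{-s'}$, so
$\omega(\{J*f>\lambda\})\le\kappa\lambda^{-s'}$. Therefore
\[
\int_{\R^N}f\;J*(\chi_B\omega)\,dz=\int_BJ*f\,d\omega
\le\int_0^\infty\min\{\omega(B),\kappa\lambda^{-s'}\}\,d\lambda
=s\,\kappa^{1/s'}\omega(B)^{1/s}.
\]
By duality, $\int(J*(\chi_B\omega))^s\,dz\le s^s\kappa^{s-1}\omega(B)$. Now
\eqref{E} follows from \eqref{dyadic} and the inequality
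$\sum a_t^s\le(\sum a_t)^s$. Taking $B=B_t(x)$, and keeping only the term $t$
and the points $z\in B$, we get $t^{\gamma s}m_t(x)^s\le C\kappa^{s-1}m_t(x)$.
This is \eqref{growth}.
\end{proof}

Put
\[
X_t(x)=\int_{B_t(x)}\frac{d\omega(y)}{|x-y|^{N-\ep}},
\qquad\text{so that}\quad r^\ep m_r(x)\le X_t(x)\ \text{ for }r\le t .
\]
Each $X_t$ is locally integrable by Fubini's theorem. By \eqref{growth},
$m_r\le C(\kappa+X_1)\min\{r^{-\ep},r^{-\theta}\}$ for $r\in\D$. Hence
\eqref{exps} and \eqref{dyadic} give
\begin{equation}\label{finite}
\PP_1[\omega]+\PP_p[\omega]+\sup_{r\in\D}r^\delta m_r\le C(\kappa+X_1)
\qquad\text{in }\Omega .
\end{equation}

The following pointwise bound is the main step.

\begin{lemma}\label{point}
Let $h_t=(t^\delta m_t)^{s-1}X_t$. Then $H\le C\sup_{t\in\D}h_t$ almost
everywhere.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ with $X_1(x)<\infty$, and omit it from the notation. By
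\eqref{finite}, the number $Y=\sup_{r\in\D}r^\delta m_r$ is finite, and it is
positive because $\omega\ne0$. Choose $t\in\D$ with $t^\delta m_t\ge Y/2$, and
let $X=X_t\in(0,\infty)$.

We know that $r^\ep m_r\le X$ for $r\le t$. The choice of $t$ extends this to
all larger $r\in\D$, up to a factor $2$:
\[
r^\ep m_r\le r^{\ep-\delta}Y\le t^{\ep-\delta}Y\le2t^\ep m_t\le2X .
\]
Define $\ell,Z>0$ by $X=Z\ell^\ep$ and $Y=Z\ell^\delta$. We have shown that
\[
m_r\le2Z\min\{(\ell/r)^\ep,(\ell/r)^\delta\}\qquad\text{for all }r\in\D .
\]
For $\alpha\in\{1,p\}$ we have $\ep<\alpha<\delta$, so summing two geometric
series in \eqref{dyadic} gives $\PP_\alpha[\omega]\le CZ\ell^\alpha$. By
\eqref{exps},
\[
H\le CZ^s\ell^{\gamma s}=C(Z\ell^\ep)(Z\ell^\delta)^{s-1}=CXY^{s-1}\le Ch_t .
\qedhere
\]
\end{proof}

We now integrate over balls. The result is expressed by means of
\begin{equation}\label{star}
\omega^*(x,\rho)=\int_{\R^N}\Big(1+\frac{|x-y|}\rho\Big)^{\ep-N}d\omega(y)
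\le C\rho^N\sum_{j\ge0}2^{j\ep}m_{2^j\rho}(x).
\end{equation}
This quantity is finite. For $\Omega=\R^N$ this follows from \eqref{growth}, and
otherwise $\omega$ is a finite measure.

\begin{proposition}\label{balls}
For every ball $B=B_\rho(x_0)$ and every $n$,
\[
\int_B\big(\kappa^{1-s}H+\varphi_n*\omega\big)\,dx\le C\omega^*(x_0,\rho).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{point}, $H\le C\sum_{t\le\rho}h_t+C\sup_{t>\rho}h_t$, where $t$
runs through $\D$.

\smallskip\noindent\emph{Step 1: small radii.} If $x\in B_t(z)$, then
$B_t(x)\subset B_{2t}(z)$. Fubini's theorem and \eqref{exps} give
\[
\fint_{B_t(z)}h_t\,dx
\le C\big(t^{\delta-N}\omega(B_{2t}(z))\big)^{s-1}\,t^{\ep-N}\omega(B_{2t}(z))
=C\big(t^{\gamma-N}\omega(B_{2t}(z))\big)^s .
\]
Let $t\le\rho$ and integrate over $z\in2B$. The integral of the left side is at
least $\int_Bh_t\,dx$, and on the right $B_{2t}(z)\subset4B$. By \eqref{E} for
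the ball $4B$,
\[
\sum_{t\le\rho}\int_Bh_t\,dx\le C\kappa^{s-1}\omega(4B)
\le C\kappa^{s-1}\omega^*(x_0,\rho).
\]

\noindent\emph{Step 2: large radii.} By \eqref{growth},
$(t^\delta m_t)^{s-1}\le C\kappa^{s-1}t^{-\ep}$. Hence
\[
\int_B\sup_{t>\rho}h_t\,dx
\le C\kappa^{s-1}\int_{\R^N}\rho^{-\ep}\int_B\frac{dx}{|x-y|^{N-\ep}}\,d\omega(y)
\le C\kappa^{s-1}\omega^*(x_0,\rho).
\]

\noindent\emph{Step 3: the mollified measure.} Since $\int\varphi_n=1$ and
$\varphi_n(z)\le C|z|^{-N}$, we have
$\int_B\varphi_n(x-y)\,dx\le C(1+|x_0-y|/\rho)^{-N}$. It remains to integrate
against $d\omega(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Local integrability follows from \eqref{finite} and Proposition \ref{balls}. Let
$\nu=\kappa^{1-s}H+\varphi_n*\omega$. By Proposition \ref{balls} and
\eqref{star},
\[
\frac{\nu(B_\rho(x))}{\rho^{N-\alpha}}
\le C\sum_{j\ge0}2^{-j(\alpha-\ep)}\,(2^j\rho)^\alpha m_{2^j\rho}(x).
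\]
Each function $\rho\mapsto(2^j\rho)^\alpha m_{2^j\rho}(x)$ has quasi-norm
$\PP_\alpha[\omega](x)$ in $L^\tau(d\rho/\rho)$. The power $\min\{1,\tau\}$ of
this quasi-norm is subadditive, and $\alpha>\ep$. Summing in $j$ gives
\eqref{key}.
\end{proof}

\begin{remark}
The value of $\tau>0$ played no role in this section. With $\tau=\frac1{p-1}$ we
obtain, for all $1<p<N$ and under \eqref{q}, the iterated Wolff inequalities (c)
of \cite[Theorem 1.3]{BNV} as a consequence of \eqref{capI}. The other
implications of that theorem are not needed for existence and are not reproved
here.
\end{remark}

\section{Renormalized and distributional solutions}\label{s3}

Let $T_k(r)=\max\{-k,\min\{k,r\}\}$ for $k\ge0$. As in \cite{B6,DMOP,BNV}, when
$u$ is finite a.e.\ and all $T_k(u)$ lie in $W^{1,p}_{\rm loc}$, its gradient is
defined by $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}$. Such a function is a
\emph{distributional solution} of \eqref{eq} if $|\nabla u|^{p-1}$ and
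$|u|^{q_1}|\nabla u|^{q_2}$ are locally integrable and \eqref{eq} holds in the
sense of distributions. For bounded $\Omega$, it is a \emph{renormalized
solution} if $|u|^{q_1}|\nabla u|^{q_2}\in L^1(\Omega)$ and $u$ is a
renormalized solution, in the sense of \cite{DMOP}, of the Dirichlet problem
whose datum is the right side of \eqref{eq}.

Let $\Omega$ be bounded. Every bounded measure $\nu$ on $\Omega$ can be written
as
\begin{equation}\label{decomp}
\nu=f-\dv\Phi+\eta^+-\eta^-,\qquad f\in L^1(\Omega),\quad
\Phi\in L^{p'}(\Omega;\R^N),
\end{equation}
where $\eta^\pm$ are the positive and negative parts of the component of $\nu$
carried by a set of zero $p$-capacity \cite[Section 2]{DMOP}. Weak solutions in
$W^{1,p}_0(\Omega)$ with bounded data are renormalized solutions. The only other
property we need is stability.

\begin{theorem}[{\cite[Theorem 3.4]{DMOP}}]\label{stab}
Let $\nu$ be as in \eqref{decomp}, and let $u_n$ be renormalized solutions with
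data $f_n-\dv\Phi_n+\eta_n^+-\eta_n^-$. Suppose that $f_n\to f$ weakly in $L^1$,
that $\Phi_n\to\Phi$ in $L^{p'}$ with $\dv\Phi_n$ bounded as measures, and that
$0\le\eta^\pm_n\to\eta^\pm$ narrowly. Then a subsequence of $u_n$ converges
a.e.\ to a renormalized solution with datum $\nu$.
\end{theorem}

We use the known a priori estimates only for bounded data.

\begin{theorem}\label{known}
Let $D$ be a bounded domain, $f\in L^\infty(D)$, and let $v\in W^{1,p}_0(D)$
solve $-\dv A(x,\nabla v)=f$. In \textup{(i)--(iii)} the constants depend only
on $N$, $p$ and the constants in \eqref{A}.
\begin{enumerate}
\item[\rm(i)] $|v|\le C\mathbf W_{1,p}[|f|]$ a.e.\ in $D$.
\item[\rm(ii)] $|\{|\nabla v|^{p-1}>\lambda\}|
\le C(\|f\|_{L^1}/\lambda)^{\frac N{N-1}}$ for all $\lambda>0$.
\item[\rm(iii)] Let $\sigma=1$ if $p\ge2$ and $\sigma=2-p$ if $p<2$. There is
$r_0>0$ such that, for $r\le r_0$ and a.e.\ $x$ with $B_{2r}(x)\subset D$,
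\[
|\nabla v(x)|\le C\,\PP_1[|f|](x)^{\frac1{p-1}}
+C\Big(\fint_{B_r(x)}|\nabla v|^\sigma\,dy\Big)^{1/\sigma}.
\]
If $A=A(\xi)$, then by scaling there is no restriction on $r$.
\item[\rm(iv)] Let $D=\Omega$ be of class $C^{1,\beta_0}$, and put
$\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)<r\}$. Then, with $C$ depending
also on $\Omega$ and $r$,
\[
\|\nabla v\|^{p-1}_{L^\infty(\Omega_r)}
\le C\big(\|v\|^{p-1}_{L^\infty(\Omega_{2r})}+\|f\|_{L^\infty(\Omega_{2r})}\big).
\]
\end{enumerate}
\end{theorem}

Part (i) is the estimate of Kilpel\"ainen and Mal\'y \cite{KM} in the global
form \cite[Theorem 2.1]{PV}, after comparison with the solutions for the data
$\pm|f|$. Part (ii) is in \cite[Section 4]{B6}. Part (iii) is
\cite[Theorem 1.1]{DM1} for $p\ge2$ and \cite[Theorem 1.1]{DZ} for $p<2$; the
latter builds on \cite{DM2,NP}. (The $C^1$ hypotheses in \cite{DM1} are no
restriction. Solutions with bounded data are $C^1$, and $A$ may be mollified in
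$\xi$, since the constants there do not depend on the degeneracy parameter.)
Part (iv) is the local form of the $C^{1,\alpha}$ estimate up to the boundary
\cite{Li}, normalized by the homogeneity of $A$.

We rewrite (i)--(iii) in the form in which they will be used. We have
$\mathbf W_{1,p}^{p-1}\le C\PP_p$: this is an identity for $p\ge2$, and for
$p<2$ it is the inclusion $\ell^1\subset\ell^{1/(p-1)}$ applied to dyadic sums.
Next, $p>\frac{3N-2}{2N-1}$ gives $\sigma<\frac{N(p-1)}{N-1}$. By (ii), the last
term in (iii) is therefore at most $C(r^{1-N}\|f\|_{L^1})^{1/(p-1)}$. Finally,
$\|f\|_{L^1}\le C(\diam D)^{N-1}\PP_1[|f|]$ in $D$. Thus, with $x$ and $r$ as in
(iii),
\begin{equation}\label{apriori}
|v|^{p-1}\le C\PP_p[|f|]\ \text{ a.e.\ in }D,\qquad
|\nabla v(x)|^{p-1}\le C\Big(\frac{\diam D}r\Big)^{N-1}\PP_1[|f|](x).
\end{equation}

We also need a simple case of the compactness argument of \cite{BM,B6}.

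\begin{lemma}\label{compact}
Let $F\in L^1_{\rm loc}(\Omega)$. Suppose that, in each open $U\Subset\Omega$
and for all large $n$, the functions $u_n\in W^{1,p}(U)$ satisfy
\[
-\dv A(x,\nabla u_n)=f_n,\qquad |u_n|^{p-1}+|\nabla u_n|^{p-1}\le F,
\]
with $f_n$ bounded in $L^1(U)$. Then, along a subsequence, $u_n\to u$ and
$\nabla u_n\to\nabla u$ a.e., where $T_k(u)\in W^{1,p}_{\rm loc}(\Omega)$ for
all $k$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(\Omega)$ and $k>0$. Testing with $\zeta T_k(u_n)$
gives $\int\zeta|\nabla T_k(u_n)|^p\,dx\le C_\zeta k$. Since $F<\infty$ a.e.,
Rellich's theorem and a diagonal argument give a subsequence with $u_n\to u$
a.e.\ and $T_k(u_n)\rightharpoonup T_k(u)$ in $W^{1,p}_{\rm loc}$ for all $k$.

Testing the difference of two equations with $\zeta T_k(u_n-u_m)$ gives
\[
\int_{\{|u_n-u_m|<k\}}\zeta\,
\langle A(x,\nabla u_n)-A(x,\nabla u_m),\nabla u_n-\nabla u_m\rangle\,dx
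\le C_\zeta k .
\]
The integrand is nonnegative. On $\{F\le L\}$ the gradients are bounded, and by
\eqref{A} the integrand is at least
$c_L\zeta|\nabla u_n-\nabla u_m|^{\max\{p,2\}}$. The measure of
$\{|u_n-u_m|\ge k\}\cap\supp\zeta$ tends to $0$ as $n,m\to\infty$, so
\[
\limsup_{n,m\to\infty}\int_{\{F\le L\}}\zeta\,
|\nabla u_n-\nabla u_m|^{\max\{p,2\}}\,dx\le C_\zeta k/c_L .
\]
Letting $k\to0$ and then $L\to\infty$, we see that $\nabla u_n$ is locally
Cauchy in measure. A subsequence converges a.e., and the weak convergence of the
truncations identifies the limit as $\nabla u$.
\end{proof}

\section{Proof of the main results}

We may assume that $\omega=|\mu|\ne0$. Let $g(u,\xi)=|u|^{q_1}|\xi|^{q_2}$ if
$\mu\ge0$, and $g(u,\xi)=|u|^{q_1-1}u|\xi|^{q_2}$ otherwise. In the first case
the solution constructed below is nonnegative, so in both cases it solves
\eqref{eq}.

\begin{proof}[Proof of Theorem \ref{main1}]
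\emph{Step 1: a problem with bounded right side.} Let $D_n=B_{3n}(0)$ and
\[
g_n(x,u,\xi)=T_{\min\{n,\,\kappa^{1-s}H(x)\}}\big(g(u,\xi)\big).
\]
There is $u_n\in W^{1,p}_0(D_n)$ such that
\begin{equation}\label{approx}
-\dv A(x,\nabla u_n)=f_n:=g_n(x,u_n,\nabla u_n)+\varphi_n*\mu\qquad\text{in }D_n .
\end{equation}
Indeed, the map $v\mapsto g_n(\cdot,v,\nabla v)+\varphi_n*\mu$ is continuous from
$W^{1,p}_0(D_n)$ into a bounded subset of $L^{p'}(D_n)$. This space embeds
compactly in $W^{-1,p'}(D_n)$, on which the monotone operator
$-\dv A(x,\nabla\,\cdot)$ has a continuous inverse by \eqref{A}. So Schauder's
theorem applies. If $\mu\ge0$, then $f_n\ge0$ and hence $u_n\ge0$.

\smallskip\noindent\emph{Step 2: uniform bounds.} By construction,
$|f_n|\le\kappa^{1-s}H+\varphi_n*\omega$. Theorem \ref{main3} gives
$\PP_\alpha[|f_n|]\le C\PP_\alpha[\omega]$ for $\alpha\in\{1,p\}$. By
\eqref{apriori} with $r=n$,
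\begin{equation}\label{un}
|u_n|^{p-1}\le C_1\PP_p[\omega],\qquad|\nabla u_n|^{p-1}\le C_1\PP_1[\omega]
\end{equation}
a.e.\ in $B_n(0)$, where $C_1$ is independent of $\mu$, $n$ and $\kappa$.

\smallskip\noindent\emph{Step 3: the limit.} Fix $\kappa=C_1^{-s'}$. Wherever
\eqref{un} holds,
\[
|g(u_n,\nabla u_n)|\le C_1^sH=\kappa^{1-s}H,\qquad\text{and so}\qquad
g_n(x,u_n,\nabla u_n)=T_n\big(g(u_n,\nabla u_n)\big).
\]
The functions $H$, $\PP_1[\omega]$ and $\PP_p[\omega]$ are locally integrable by
Theorem \ref{main3}, so Lemma \ref{compact} applies. Along a subsequence,
$u_n\to u$ and $\nabla u_n\to\nabla u$ a.e. By dominated convergence,
\[
A(x,\nabla u_n)\to A(x,\nabla u),\qquad g_n(x,u_n,\nabla u_n)\to g(u,\nabla u)
\qquad\text{in }L^1_{\rm loc}.
\]
Passing to the limit in \eqref{approx}, we find that $u$ is a distributional
solution. It satisfies \eqref{bounds} by \eqref{un}, and $u\ge0$ if $\mu\ge0$.
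\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Solve \eqref{approx} with $D_n=\Omega$ and $n>2/d$.

\smallskip\noindent\emph{Step 1: the bounds \eqref{un} hold in $\Omega$.} Apply
Theorem \ref{main3} and \eqref{apriori} with $r=\min\{r_0,d/8\}$. This gives the
first bound in $\Omega$ and the second in $\Omega\setminus\Omega_{d/4}$. Let
$M=\omega(\Omega)$. By \eqref{growth} with $t=R$, we have $M\le C\kappa$. Points
of $\Omega_{d/2}$ are at distance at least $d/2$ from $\supp\mu$. At these points
$\varphi_n*\mu=0$ and $\PP_\alpha[\omega]\le CM$, so
\[
|u_n|^{p-1}\le CM,\qquad|f_n|\le\kappa^{1-s}H\le C\kappa^{1-s}M^s\le CM
\qquad\text{in }\Omega_{d/2}.
\]
Theorem \ref{known}(iv) now gives $|\nabla u_n|^{p-1}\le CM\le C\PP_1[\omega]$
in $\Omega_{d/4}$. Thus \eqref{un} holds a.e.\ in $\Omega$, again with $C_1$
independent of $\mu$, $n$ and $\kappa$.

\smallskip\noindent\emph{Step 2: the limit is renormalized.} Take
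$\kappa=C_1^{-s'}$ and pass to the limit as in Step 3 above. The limit $u$
satisfies \eqref{bounds} and is nonnegative if $\mu\ge0$. Since
$H\in L^1(\Omega)$, we have $g_n(x,u_n,\nabla u_n)\to g(u,\nabla u)$ in
$L^1(\Omega)$.

Decompose $\mu$ as in \eqref{decomp}. We may assume that $f$ and $\Phi$ have
compact support in $\Omega$: take $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near
$\supp\mu$, and replace $(f,\Phi)$ by
$(\zeta f+\Phi\cdot\nabla\zeta,\zeta\Phi)$. Then
\[
f_n=\big(g_n(x,u_n,\nabla u_n)+\varphi_n*f\big)-\dv(\varphi_n*\Phi)
+\varphi_n*\eta^+-\varphi_n*\eta^- .
\]
As $\dv\Phi$ is a bounded measure, these four terms satisfy the hypotheses of
Theorem \ref{stab} for $\nu=g(u,\nabla u)+\mu$. Hence $u$ is a renormalized
solution.
\end{proof}

\begin{remark}
If $p>2-\frac1N$, then $u\in W^{1,1}_{\rm loc}(\Omega)$ and $\nabla u$ is the
usual weak gradient. Indeed, $\PP_1[\omega]$ and $\PP_p[\omega]$ are locally
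integrable. For $p\le2$ they are Riesz potentials, hence locally in $L^r$ for
all $r<\frac N{N-1}$. So \eqref{bounds} gives $u,\nabla u\in L^1_{\rm loc}$, and
$T_k(u)\to u$ in $W^{1,1}_{\rm loc}$.
\end{remark}

\begin{remark}\label{sharp}
In $\R^N$ the condition $q_2<p$ cannot be removed from Theorem \ref{main3}. If
$q_2\ge p$, then $\theta=\gamma s'\le p$. By Sobolev's inequality,
\[
\int_K|x|^{-\theta}dx\le C|K|^{1-\theta/N}\le C\Capa_{\mathbf I_\gamma,s'}(K).
\]
So, for any $\kappa>0$, the measure $\mu=c|x|^{-\theta}dx$ satisfies
\eqref{capI} when $c>0$ is small. However,
$\PP_p[\mu]\equiv\mathbf W_{1,p}[\mu]\equiv\infty$. By the lower bound of
\cite{KM}, equation \eqref{eq} then has no nonnegative $A$-superharmonic
solution.
\end{remark}

\end{document}
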